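\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf The pinched Nirenberg problem on half spheres:\\ A short proof by degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Ahmedou and Ben Ayed proved that, on the half sphere of dimension $n\ge5$, a suitably nondegenerate positive function $K$ is the scalar curvature of a conformal metric with minimal boundary, provided that $K_{\max}/K_{\min}<(5/4)^{1/(n-2)}$ and that $K$ has at least two possible blow up points. We give a short proof of this theorem under the same hypotheses. We reflect the problem across the boundary, classify subcritical blow ups by means of one expansion of the gradient and one Pohozaev identity, and count them with the Leray--Schauder degree.

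\medskip
\noindent{\bf Key Words:} Prescribed scalar curvature, subcritical approximation, Pohozaev identity, topological degree.

\noindent{\bf AMS subject classification:} 35J61, 53C21, 47H11.

\tableofcontents

\section{Introduction and main results}

Nirenberg's problem asks which functions on the round sphere $(\Sn,g)$ are scalar curvatures of conformal metrics. For $n\ge3$ it leads to the equation
$$Lu=Ku^p,\quad u>0,\qquad\text{where } L:=-\Delta_g+\frac{n(n-2)}4,\quad p:=\frac{n+2}{n-2}.$$
This equation is not always solvable \cite{KW}. In dimensions three and four, existence criteria come from a signed count of the possible blow ups \cite{BC91,Li,SZ}. For $n\ge5$, Malchiodi and Mayer \cite{MM} found a criterion of another kind. They showed that a positive Morse function $K$, with $\Delta K\ne0$ at its critical points, can be prescribed if $K_{\max}/K_{\min}\le(3/2)^{1/(n-2)}$ and $\Delta K<0$ at two or more critical points.

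Our subject is the corresponding problem on the half sphere, with outer normal $\nu$:
$$(\mathcal P)\qquad Lu=Ku^p,\ \ u>0\ \text{ in }\Sn_+,\qquad \pa_\nu u=0\ \text{ on }\pa\Sn_+ .$$
Here bubbles can form in the interior and on the boundary, and several of them may collapse to one boundary point \cite{AB2}. Let $0<K\in C^3(\overline{\Sn_+})$ and let $K_1$ be its restriction to the boundary. We work under the assumptions of \cite{AB}.

\smallskip
\noindent{\bf (H1)} Every critical point of $K$ in $\overline{\Sn_+}$ is nondegenerate and has $\Delta K\neq0$.

\noindent{\bf (H2)} The critical points of $K_1$ are nondegenerate, and $\pa_\nu K\le0$ at those which are not local maxima of $K_1$.

\noindent{\bf (H3)} At a critical point $z$ of $K_1$ with $\pa_\nu K(z)=0$, either $\Delta K(z)\,\pa_\nu K(a)\le0$ for all boundary points $a$ near $z$, or $\pa_\nu K(a)=o(d(a,z))$ as $a\to z$ along the boundary.

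\smallskip
Let $\K^\infty$ be the union of the finite sets
\begin{align*}
\K^-_{in}&:=\{z\in\Sn_+:\ \n K(z)=0,\ \Delta K(z)<0\},\\
\K^+_b&:=\{z\in\pa\Sn_+:\ \n K_1(z)=0,\ \pa_\nu K(z)>0\},\\
\K^{0,-}_b&:=\{z\in\pa\Sn_+:\ \n K_1(z)=0,\ \pa_\nu K(z)=0,\ \Delta K(z)<0\}.
\end{align*}
We give a new proof of the following result.

\begin{thm}[Ahmedou--Ben Ayed {\cite[Theorem 1.1]{AB}}]\label{main}
Let $n\ge5$ and let $0<K\in C^3(\overline{\Sn_+})$ satisfy $(H1)$, $(H2)$, $(H3)$. If
$$K_{\max}/K_{\min}<(5/4)^{1/(n-2)}\qquad\text{and}\qquad\#\K^\infty\ge2,$$
then $(\mathcal P)$ has a solution.
\end{thm}

Give each $z\in\K^\infty$ a weight and an index: $w(z):=2$ and $\iota(z):=n-\mathrm{morse}(K,z)$ in the interior, $w(z):=1$ and $\iota(z):=n-1-\mathrm{morse}(K_1,z)$ on the boundary. Theorem \ref{main} will follow from the case $k=4$ of the next statement, which gathers the index counts of \cite{AB} into one formula.

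\begin{thm}\label{count}
Let $n\ge5$, $k\ge1$, and let $0<K\in C^3(\overline{\Sn_+})$ satisfy $(H1)$, $(H2)$, $(H3)$ and $K_{\max}/K_{\min}<((k+1)/k)^{1/(n-2)}$. If $(\mathcal P)$ has no solution, then
\begin{equation}\label{product}
\prod_{z\in\K^\infty}\Big(1-(-1)^{\iota(z)}t^{w(z)}\Big)\equiv1-t\pmod{t^{k+1}}.
\end{equation}
\end{thm}

Let us compare the argument with earlier work. The proof in \cite{AB} builds a pseudogradient region by region, rules out collapsing with a barycentric vector field, and then uses a Morse lemma at infinity. The same authors studied subcritical blow up in \cite{AB3}, again with the barycentric field. That paper assumes $\pa_\nu K\ne0$ at the critical points of $K_1$, so it does not cover $\K_b^{0,-}$. We use no result of these papers. The simplifications are the following.
\begin{itemize}
\item After even reflection, interior and boundary bubbles obey the same expansion. No projected bubbles or Green's functions appear, and one short induction makes the interactions within bubble towers negligible (Lemma \ref{towers}).
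\item Collapsing is excluded by adding a Pohozaev identity to the equations for the concentration rates. The leading terms cancel and the remaining ones all have the same sign (Lemma \ref{virial}). This holds whatever the relative positions and rates of the bubbles, so rough error terms suffice.
\item All degrees are computed by explicit homotopies. We need no flow, no Lyapunov--Schmidt reduction, and no uniqueness or nondegeneracy of blowing up solutions.
\end{itemize}

Several ideas are borrowed. Pohozaev identities and degree counts for subcritical solutions are classical in this subject \cite{Li,SZ}. Testing the equation against derivatives of bubbles, and ordering the bubbles by their rates, go back to Bahri \cite{B}. The comparison with $K\equiv1$, which turns pinching into contractibility, is due to Malchiodi and Mayer \cite{MM}. The use of four energy levels is from \cite{AB}; see \cite{ABE} for counts at higher levels on spheres. The sign behind Lemma \ref{virial} is the one which prevents the Kirchhoff--Routh function of \cite{AB2} from having critical points at a maximum of $K_1$. The iteration in Lemma \ref{total} is the nonlinear power method, cf.\ \cite{Boyd}.

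Section 2 sets up the subcritical problem and lists the classical facts that we quote. Section 3 classifies the blow ups and computes their degrees. The theorems are proved in Section 4, and the expansion of the gradient is proved in the appendix.

\section{Lack of compactness and sums of bubbles}

Multiplying $K$ by a constant, we assume $K_{\max}=1$. Let $\sigma$ be the reflection across the equator, and extend $K$ to an even Lipschitz function on $\Sn$. For $A\subset\K^\infty$ put $\widehat A:=A\cup\sigma A$ and $w(A):=\sum_{z\in A}w(z)=\#\widehat A$. We give $H^1(\Sn)$ the scalar product $\langle u,v\rangle=\int vLu$ and denote by $\mathcal H$ the subspace of even functions. For small $\tau>0$ set
$$q:=p-\tau,\qquad N(u):=L^{-1}(Ku_+^q),\qquad\Phi(u):=u-N(u).$$
The map $N$ preserves $\mathcal H$ and sends weakly convergent sequences to strongly convergent ones. The nonzero zeros of $\Phi$ in $\mathcal H$ are the $C^2$ solutions of
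$$(\mathcal P_\tau)\qquad Lu=Ku^q,\quad u>0,\quad u\circ\sigma=u\quad\text{on }\Sn.$$

Local computations are done in a stereographic chart whose pole lies on the equator, so that $\Sn_+=\{x_n>0\}$. We write $x=(x',x_n)$. Multiplication by $\varpi:=(2/(1+|x|^2))^{(n-2)/2}$ identifies $H^1(\Sn)$ isometrically with $D^{1,2}(\R^n)$, and the equation becomes
$$-\Delta u=K_\tau u^q,\qquad K_\tau:=K\varpi^\tau .$$
The function $f:=\ln K$ has bounded derivatives up to order three on each closed half space. Since $f$ is even, $|\n f|$ is well defined and Lipschitz on $\R^n$. The bubbles are
$$\de_{a,\la}(x):=c_0\Big(\frac{\la}{1+\la^2|x-a|^2}\Big)^{\frac{n-2}2},\qquad c_0:=(n(n-2))^{\frac{n-2}4}.$$
They solve $-\Delta\de=\de^p$, and $S:=\|\de\|^2=\int\de^{p+1}$ does not depend on $(a,\la)$. For a sum $W=\sum_{i=1}^m\al_i\de_i$, where $\de_i:=\de_{a_i,\la_i}$, we set
$$\e_{ij}:=\langle\de_i,\de_j\rangle,\qquad s_{ij}:=\frac{\la_i}{\la_j}+\frac{\la_j}{\la_i}+\la_i\la_j|a_i-a_j|^2,\qquad\rho_i:=\frac{|\n f(a_i)|}{\la_i}+\frac1{\la_i^2},$$
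and $\e:=\sum_{i<j}\e_{ij}$, $\rho:=\sum_i\rho_i$. The symbol $\pa_i$ stands for $\la_i\pa_{\la_i}$ or for any component of $\la_i^{-1}\n_{a_i}$, and $T_W$ is the span of all the $\de_i$ and $\pa_i\de_i$. By Lemma \ref{bubbles}, $\e_{ij}$ is a function of $s_{ij}$, and as $s_{ij}\to\infty$,
\begin{equation}\label{eps}
\e_{ij}\asymp s_{ij}^{-\frac{n-2}2},\qquad\frac{d\ln\e_{ij}}{d\ln s_{ij}}\to-\frac{n-2}2 .
\end{equation}
We omit the index of sequences and pass to subsequences freely. The constants in $O$, $\lesssim$ and $\asymp$ do not depend on that index.

We quote four classical facts, none of which involves $K$.

\smallskip
\noindent{\bf (F1)} \emph{Liouville theorems.} Every nonzero solution $0\le V\in D^{1,2}(\R^n)$ of $-\Delta V=V^p$ is a bubble \cite{CGS}. For $1<q<p$, every positive solution of $Lu=u^q$ on $\Sn$ is constant \cite[Theorem 6.1]{BVV}.

\smallskip
\noindent{\bf (F2)} \emph{Profile decomposition} \cite{G}. A bounded sequence $u$ in $D^{1,2}(\R^n)$ has a subsequence with at most countably many parameter sequences $(a_i,\la_i)$ such that $s_{ij}\to\infty$ for $i\ne j$,
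$$\la_i^{-\frac{n-2}2}u(a_i+\cdot/\la_i)\rightharpoonup V_i\ne0,\qquad\sum_i\|V_i\|^2<\infty,$$
and the upper limit of $\|u-\sum_{i\le J}\la_i^{(n-2)/2}V_i(\la_i(\cdot-a_i))\|_{L^{p+1}}$ tends to $0$ as $J\to\infty$.

\smallskip
\noindent{\bf (F3)} \emph{Coordinates near sums of bubbles} \cite[Proposition 7]{BC88}. Given $m$ and $C$, there is $\eta>0$ such that $(W,v)\mapsto W+v$ is a diffeomorphism from
$$\{C^{-1}<\al_i<C,\ \ \e<\eta,\ \ v\perp T_W,\ \ \|v\|<\eta\}$$
onto an open set, and $W$ determines its parameters up to order. If $\|u-W'\|\to0$, where the sums $W'$ have $\e'\to0$ and coefficients with positive limits, then $u=W+v$ as above, with $v\to0$, $\al_i-\al_i'\to0$, $\la_i/\la_i'\to1$ and $\la_i|a_i-a_i'|\to0$.

(The reference treats bubbles projected on a domain. In $\R^n$, use the coordinates $(\al_i,\ln\la_i,\la_i'a_i)$. Rescaling around each bubble shows that nearby sums have nearby coordinates, up to order. The derivatives of $W$ are bounded and their Gram matrix is uniformly positive. Hence $\|u-W\|^2$ is uniformly convex on a ball of fixed radius and has exactly one critical point there.)

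\smallskip
\noindent{\bf (F4)} \emph{Coercivity} \cite[Proposition 3.1]{B}. Given $m$, there is $c_*\in(0,1)$ such that $\|v\|^2-p\sum_i\int\de_i^{p-1}v^2\ge c_*\|v\|^2$ whenever $\e$ is small and $v\perp T_W$.

\smallskip
Define
$$k_i:=\al_i^{q-1}K\,(\varpi/\de_i)^\tau,\qquad\kappa_i:=k_i(a_i),\qquad\text{so that}\quad K_\tau(\al_i\de_i)^{q-1}=k_i\de_i^{p-1}.$$
A sequence $u=W+v$ with $v\perp T_W$ and $\tau\to0$ is called \emph{concentrating} if
$$a_i\to z_i\in\R^n,\quad\la_i\to\infty,\quad\tau\ln\la_i=O(1),\quad|\kappa_i-1|\le c_*/4,\quad\e\to0,\quad\|v\|\to0 .$$

\begin{pro}\label{decomp}
Assume that $(\mathcal P)$ has no solution. Let $u$ be a sequence of solutions of $(\mathcal P_\tau)$, bounded in $\mathcal H$, with $\tau\to0$. Suppose that the measures $u^{p+1}dv_g$ converge, and that the pole of the chart is not an atom of the limit. Then a subsequence of $u$ is concentrating, with $m\ge1$ and $\kappa_i\to1$.
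\end{pro}

\begin{proof}
The weak limit of $u$ is an even nonnegative solution of the critical equation. If it were nonzero, regularity theory and the maximum principle would make it a solution of $(\mathcal P)$. So it is zero.

Let $V$ be a profile from (F2), with parameters $(a,\la)$. If $\la\to0$ or $|a|\to\infty$, the pole would carry a mass at least $\int V^{p+1}$. Thus $a\to z\in\R^n$, and $\la\to\infty$ because the weak limit vanishes. Rescaling the equation gives
$$-\Delta V=\theta K(z)V^p,\qquad\theta:=\lim\la^{-\tau(n-2)/2}\in[0,1].$$
Since $V\neq0$, we have $\theta>0$. By (F1), $V$ is a bubble multiplied by $\al=(\theta K(z))^{-1/(p-1)}\ge1$. Hence there are finitely many profiles, and $u=\sum\al_i\de_i+r$ with $r\to0$ in $L^{p+1}$. Then
$$\|r\|^2=\int K_\tau u^qr-\sum\al_i\int\de_i^pr\to0.$$
There is at least one bubble, because $\|u\|^2\lesssim\|u\|^{q+1}$. Now apply (F3), and note that $\kappa_i\to\al_i^{p-1}\theta_iK(z_i)=1$.
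\end{proof}

A bubble feels $K$ through the average
$$F(a,\la):=\int f(a+y/\la)\,d\mu(y),\qquad d\mu:=S^{-1}\de_{0,1}^{p+1}\,dy .$$
The probability measure $\mu$ is radial and has finite moments of order less than $n$. We write $F_i:=F(a_i,\la_i)$. The following expansion is proved in the appendix.

\begin{pro}\label{expansion}
Along a concentrating sequence there are constants $c,C>0$ such that
\begin{align}
\langle\Phi(u),v\rangle&\ge c\|v\|^2-C(\tau+\rho)^2-o(\e),\label{Ev}\\
\langle\Phi(u),\de_i\rangle&=S\al_i(1-\kappa_i)+o(1),\label{Ea}\\
-\langle\Phi(u),\al_i\pa_i\de_i\rangle&=\g_i\,\pa_i\Big(F_i-\frac{n-2}2\tau\ln\la_i\Big)+\sum_{j\ne i}\g_{ij}\,\pa_i\e_{ij}\label{Ed}\\
&\qquad+O\Big((\tau+\rho)^2+\frac\tau{\la_i}+\|v\|^2\Big)+o(\e).\nonumber
\end{align}
Here $\g_i:=S\al_i^2\kappa_i/(p+1)$ and $\g_{ij}=\g_{ji}:=\al_i\al_j(\kappa_i+\kappa_j-1)$ stay between two positive constants.
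\end{pro}

\section{Blow up analysis and degree at infinity}

\subsection{One concentration point}

For $z_n=0$ put $\beta(z):=-\pa_{x_n}f(z',0^+)$. This is $\pa_\nu K(z)$ times a positive $C^2$ function. Let $c_1:=\int|y_n|\,d\mu$ and $c_2:=\int y_n^2\,d\mu$. In this subsection $m=1$, so that $\rho=|\n f(a)|/\la+\la^{-2}$. We have
\begin{equation}\label{dF}
\frac1\la\n_aF=\frac1\la\int\n f(a+y/\la)\,d\mu,\qquad\la\pa_\la F=-\frac1\la\int y\cdot\n f(a+y/\la)\,d\mu .
\end{equation}
Both quantities are $O(\rho)$, because $|\n f|$ is Lipschitz.

\begin{lem}\label{one}
Let $a\to z\in\R^n$ and $\la\to\infty$.
\begin{enumerate}
\item[(i)] If $\n K(z)=0$ and $H:=D^2f(z)$, then $\rho\asymp\la^{-1}|a-z|+\la^{-2}$ and
$$\la^{-1}\n_aF=\la^{-1}H(a-z)+o(\rho),\qquad\la\pa_\la F=-c_2\la^{-2}\tr H+o(\rho).$$
\item[(ii)] If $\n K(z)\ne0$, then $\rho\asymp\la^{-1}$. For $z_n\ne0$ we have $\n_aF\to\n f(z)$. For $z_n=0$ and $\la a_n\to b\in[-\infty,\infty]$ we have
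$$\n_aF\to\Big(\n'f(z),\,-\beta(z)\int\sgn(b+y_n)\,d\mu\Big),\qquad\text{and}\quad\la^2\pa_\la F\to c_1\beta(z)\ \text{ if }b=0.$$
\item[(iii)] If $z\in\K_b^+$, then $(a-z)\cdot\n_aF\le-c|a-z|^2+C\la^{-2}$ with $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We claim that $\n f(x)=H(x-z)+O(|x-z|^2)$ a.e.\ in $\R^n$. This is clear if $z_n\ne0$. If $z_n=0$, both alternatives in $(H3)$ give $\n'\beta(z)=0$; in the first one, $z$ is a local extremum of $\beta$. So the Hessian $H$, computed in $\{x_n\ge0\}$, commutes with $\sigma$, and Taylor's formula extends by reflection to $\{x_n<0\}$. Insert the claim in \eqref{dF}. The errors are $O(\la^{-1}|a-z|^2+\la^{-3})$, and $H$ is invertible by $(H1)$.

(ii) Apply dominated convergence in \eqref{dF}.

(iii) Take $z$ as origin. By $(H2)$ the tangential Hessian $Q$ of $f$ at $z$ is negative definite. Almost everywhere,
$$\n'f(x)=Qx'+O(|x_n|+|x|^2),\qquad\pa_{x_n}f(x)=-\beta(z)\sgn x_n+O(|x|).$$
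Therefore
$$a\cdot\n_aF=Qa'\cdot a'-\beta(z)\,|a_n|\,\mu\{|y_n|<\la|a_n|\}+O\big(|a|(|a_n|+\la^{-1}+|a|^2)\big).$$
The middle term is at most $-c\min(|a_n|^{-1},\la)\,a_n^2$, and this minimum tends to infinity. Young's inequality absorbs the error.
\end{proof}

\begin{cor}\label{location}
Assume moreover that $\la^{-1}\n_aF=o(\rho)$ and $\la\pa_\la F\ge-o(\rho)$. Then $z\in\widehat{\K^\infty}$ and $\la\pa_\la F\asymp\rho$. Furthermore, either $z\in\K_b^+$ and $\rho\asymp\la^{-1}$, or $\n K(z)=0$, $\la|a-z|\to0$ and $\rho\asymp\la^{-2}$.
\end{cor}

\begin{proof}
In case (i), the first assumption gives $\la|a-z|\to0$ and the second gives $\tr H\le0$. As $\tr H$ is a positive multiple of $\Delta K(z)\neq0$, it is negative. In case (ii), the first assumption forces $z_n=0$ and $\n'f(z)=0$, hence $\beta(z)\ne0$, and then $b=0$. The second gives $\beta(z)>0$.
\end{proof}

\subsection{Several concentration points}

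Until the end of Proposition \ref{simple}, $u$ is a concentrating sequence of solutions of $(\mathcal P_\tau)$. Since $\Phi(u)=0$, Proposition \ref{expansion} gives
\begin{gather}
\|v\|^2\lesssim(\tau+\rho)^2+o(\e),\label{v}\\
\g_i\,\pa_i\Big(F_i-\frac{n-2}2\tau\ln\la_i\Big)+\sum_{j\ne i}\g_{ij}\,\pa_i\e_{ij}=O\Big((\tau+\rho)^2+\frac\tau{\la_i}\Big)+o(\e).\label{balance}
\end{gather}
Bubbles at different points interact weakly, because $n\ge5$:
\begin{equation}\label{far}
\e_{ij}\lesssim(\la_i\la_j)^{-\frac{n-2}2}\le\rho^{\frac{n-2}2}=o(\rho)\qquad\text{if }z_i\ne z_j.
\end{equation}

\subsubsection{Dealing with bubble towers}

Put $\omega:=\tau+\rho+\e$. Along a subsequence, each index $j$ is either \emph{weak}, meaning $\rho_j=o(\omega)$, or \emph{strong}, meaning $\rho_j\asymp\omega$.

\begin{lem}\label{towers}
If $j$ is weak, then $\tau+\sum_{i\ne j}\e_{ij}=o(\omega)$. For every $j$,
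\begin{equation}\label{reduced}
\la_j^{-1}\n_aF_j=o(\omega),\qquad\la_j\pa_\la F_j=\frac{n-2}2\Big(\tau+\sum_{i\ne j}\frac{\g_{ij}}{\g_j}\e_{ij}\Big)+o(\omega).
\end{equation}
\end{lem}

\begin{proof}
Write $s_{ij}=(\la_i/\la_j)(1+t_{ij})$, where $t_{ij}:=\la_j^2/\la_i^2+\la_j^2|a_i-a_j|^2$. We may assume that each $t_{ij}$ is bounded or tends to infinity. If $t_{ij}\to\infty$, then
$$\la_j\pa_{\la_j}\ln s_{ij}=1-\frac2{1+t_{ij}}\to1,\qquad\la_j^{-1}|\n_{a_j}\ln s_{ij}|\le\frac{2\sqrt{t_{ij}}}{1+t_{ij}}\to0 .$$
If $t_{ij}$ is bounded, we say that $i$ \emph{sits on} $j$. In that case $\la_i/\la_j\to\infty$ and $|a_i-a_j|\lesssim1/\la_j$. Since $|\n f|$ is Lipschitz, $\rho_i\lesssim(\la_j/\la_i)\rho_j$, so $i$ is weak.

By \eqref{eps} and \eqref{balance}, formulas \eqref{reduced} hold for $j$ as soon as
\begin{equation}\label{sits}
\e_{ij}=o(\omega)\quad\text{for every $i$ sitting on $j$.}
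\end{equation}
We prove the first assertion by induction, in order of decreasing $\la_j$. Let $j$ be weak. Any $i$ sitting on $j$ is weak and has a larger rate, so \eqref{sits} holds by the induction hypothesis. The left side of the second formula in \eqref{reduced} is $O(\rho_j)=o(\omega)$, and the main terms on the right are positive. Hence they are all $o(\omega)$.

Since only weak indices sit on others, \eqref{sits} now holds for every $j$.
\end{proof}

\subsubsection{Ruling out collapse at a boundary maximum}

\begin{lem}\label{virial}
Let $z\in\K_b^+$, $B_z:=\{i:z_i=z\}$ and $R:=(\tau+\rho)^2+\rho^{(n-2)/2}$. Then
$$\sum_{i\in B_z}|a_i-z|^2+\sum_{i,j\in B_z,\ i<j}\frac{\la_i\la_j|a_i-a_j|^2}{s_{ij}}\,\e_{ij}\ \lesssim\ R+o(\e).$$
\end{lem}

\begin{proof}
Assume $B_z\neq\emptyset$ and put $D:=\max_{B_z}|a_i-z|$. Since $\n K(z)\ne0$, we have $\la_i^{-1}\lesssim\rho$ for $i\in B_z$. Fix a cutoff function $\chi$, equal to $1$ near $z$, whose support contains no $z_j\ne z$. Multiply the equation by $\chi\,\big((x-z)\cdot\n u+\frac{n-2}2u\big)$ and integrate by parts, which is allowed since $K_\tau$ is Lipschitz. As $n-\frac{n-2}2(q+1)=\frac{n-2}2\tau$, we obtain
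\begin{equation}\label{poh}
\Big|\int\psi K_\tau u^{q+1}\Big|\lesssim\int_{\operatorname{supp}\n\chi}\big(|\n u|^2+u^2+u^{q+1}\big)\lesssim\sum_i\la_i^{2-n}+\|v\|^2\lesssim R+o(\e),
\end{equation}
where $\psi:=\chi\,\big((x-z)\cdot\n\ln K_\tau+\frac{n-2}2\tau\big)$. In the left side we insert
$$K_\tau u^{q+1}=\sum_i\al_i^2k_i\de_i^{p+1}+O\Big(\sum_{i\ne j}\de_i^p\de_j+\sum_i\de_i^p|v|+\varpi^\tau|v|^{q+1}\Big).$$
The function $\psi$ is uniformly bounded. It vanishes near $z_i$ for $i\notin B_z$, and
$$|\psi(a_i+y/\la_i)|\lesssim(\tau+\rho+D)(1+|y|)\qquad\text{for }i\in B_z.$$
The errors are estimated as follows.
\begin{itemize}
\item The terms $\de_i^p\de_j$ contribute $o(\e)$ by Lemma \ref{bubbles}(iii).
\item The terms containing $v$ contribute $O((\tau+\rho+D)\|v\|+\|v\|^2)$ by H\"older's inequality.
\item Discarding $\de_i^{p+1}$ for $i\notin B_z$, and replacing $\chi$ by $1$ for $i\in B_z$, costs $O(\la_i^{-n})=O(\rho^2)$.
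\item For $i\in B_z$, replacing $k_i$ by $\kappa_i$ (see \eqref{k}) and $\ln K_\tau$ by $f$ costs $O((\tau+\rho)(\tau+\rho+D))$.
\end{itemize}
Write $x-z=(a_i-z)+y/\la_i$ in the remaining integrals and use \eqref{dF}. Then \eqref{poh} becomes
$$\sum_{i\in B_z}\g_i\Big((a_i-z)\cdot\n_aF_i-\la_i\pa_\la F_i+\frac{n-2}2\tau\Big)=O\big(R+D(\tau+\rho+\|v\|)\big)+o(\e).$$
Add the equations \eqref{balance} with $\pa_i=\la_i\pa_{\la_i}$ and $i\in B_z$. The last two terms on the left cancel. Using \eqref{far} and $\tau/\la_i\lesssim\tau\rho$, we are left with
\begin{multline*}
\sum_{i\in B_z}\g_i\,(a_i-z)\cdot\n_aF_i+\sum_{i,j\in B_z,\ i<j}\g_{ij}\,(\la_i\pa_{\la_i}+\la_j\pa_{\la_j})\e_{ij}\\
=O\big(R+D(\tau+\rho+\|v\|)\big)+o(\e).
\end{multline*}
By Lemma \ref{one}(iii), the first sum is at most $-cD^2+C\rho^2$. By \eqref{eps},
$$(\la_i\pa_{\la_i}+\la_j\pa_{\la_j})\e_{ij}=-(n-2+o(1))\,\frac{\la_i\la_j|a_i-a_j|^2}{s_{ij}}\,\e_{ij}.$$
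Young's inequality and \eqref{v} finish the proof.
\end{proof}

\begin{pro}\label{simple}
The points $z_1,\dots,z_m$ are distinct, and each $(a_i,\la_i)$ satisfies the conclusions of Corollary \ref{location}. Moreover
$$\rho_i\asymp\tau,\qquad\la_i\pa_\la F_i=\frac{n-2}2\tau+o(\tau),\qquad\|v\|^2=o(\tau).$$
\end{pro}

\begin{proof}
Some index is strong, since otherwise Lemma \ref{towers} would give $\omega=o(\omega)$. By \eqref{reduced}, Corollary \ref{location} applies to every strong index.

Call a pair $i\ne j$ \emph{collapsing} if both indices are strong and $z_i=z_j=z$. If $\n K(z)=0$, Corollary \ref{location} would give $\la_i\asymp\la_j$ and $\la_i|a_i-a_j|\to0$, contradicting $s_{ij}\to\infty$. Hence $z\in\K_b^+$ and $\la_i\asymp\la_j\asymp1/\omega$. In particular $\la_i\la_j|a_i-a_j|^2/s_{ij}\to1$. By \eqref{eps} and Lemma \ref{virial}, every collapsing pair satisfies
\begin{equation}\label{pair}
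\e_{ij}|a_i-a_j|^{n-2}\asymp\omega^{n-2},\qquad\e_{ij}+|a_i-a_j|^2\lesssim R+o(\e).
\end{equation}

It follows that $\e=o(\omega)$: use Lemma \ref{towers} for pairs with a weak index, \eqref{far} for pairs with $z_i\neq z_j$, and \eqref{pair} for the others. For a strong index $j$ we have $\la_j\pa_\la F_j\asymp\omega$, so \eqref{reduced} gives $\tau\asymp\omega$. By Lemma \ref{towers}, no index is weak.

Every pair is now covered by \eqref{far} or \eqref{pair}. Summing over the pairs gives $\e\lesssim R+o(\e)$, hence $\e\lesssim R$. If there were a collapsing pair, \eqref{pair} would give
$$\tau^{n-2}\lesssim R^{n/2}\lesssim\tau^n+\tau^{n(n-2)/4},$$
which is false for $n\ge5$. So the $z_i$ are distinct. The remaining assertions follow from \eqref{reduced} and \eqref{v}.
\end{proof}

\subsubsection{Blowing up solutions and their degree}

From now on, fix a chart whose pole is on the equator and outside $\K^\infty$. We describe a term $\al\de_{a,\la}$ near $z\in\K^\infty$ by coordinates $(\al,b,\ell)$, where $b\in\R^n$ if $z$ is interior and $b\in\R^{n-1}\times\{0\}$ otherwise. If $\n K(z)=0$, we set $H:=D^2f(z)$ and
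$$a=z+\sqrt\tau\,b,\quad\la=\frac\ell{\sqrt\tau},\qquad G_z:=\Big(1-\al^{p-1}K(z),\ -Hb,\ \frac{n-2}2+\frac{c_2\tr H}{\ell^2}\Big).$$
Recall that $H$ commutes with $\sigma$ if $z$ is on the boundary. If $z\in\K_b^+$, we set
$$a=z+b,\quad\la=\frac\ell\tau,\qquad G_z:=\Big(1-\al^{p-1}K(z+b),\ -\n'f(z+b),\ \frac{n-2}2-\frac{c_1\beta(z+b)}\ell\Big).$$
In both cases $G_z$ has a zero $\zeta_z=(K(z)^{-1/(p-1)},0,\ell_z)$ with $\ell_z>0$. Its Jacobian matrix there is block triangular. The diagonal blocks are a negative number, an invertible symmetric matrix with $\iota(z)$ negative eigenvalues, and a positive number. Thus
$$d_z:=\sgn\det DG_z(\zeta_z)=-(-1)^{\iota(z)}.$$

Let $\emptyset\ne A\subset\K^\infty$. Let $\zeta$ collect the coordinates for all $z\in A$, and put $G:=(G_z)_{z\in A}$ and $\zeta_A:=(\zeta_z)_{z\in A}$. Let $W(\zeta)\in\mathcal H$ be the sum of the corresponding terms $\al\de_{a,\la}$ and of the mirror images of the interior ones. Define
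$$\U_\tau(A):=\{W(\zeta)+v:\ |\zeta-\zeta_A|<r_0,\ v\in\mathcal H,\ v\perp T_{W(\zeta)},\ \|v\|<\sqrt\tau\}.$$
We fix $r_0>0$ so small that the closed balls of radius $r_0$ around the points of $\widehat{\K^\infty}$ are disjoint, and that for $|\zeta-\zeta_A|\le r_0$ and small $\tau$ the following hold: $\al$, $\ell$ and (for $z\in\K_b^+$) $\beta(z+b)$ are positive, $|\kappa_i-1|\le c_*/4$, and $G$ vanishes only at $\zeta_A$. For small $\tau$, the sets $\U_\tau(A)$ are bounded and pairwise disjoint, and they are open in $\mathcal H$ by (F3).

\begin{pro}\label{degree}
{\rm(i)} Assume that $(\mathcal P)$ has no solution, and let $u$ be a sequence of solutions of $(\mathcal P_\tau)$, bounded in $\mathcal H$, with $\tau\to0$. Then, along a subsequence and for some $A\neq\emptyset$,
$$u\in\U_\tau(A),\qquad\|u\|^2\to S\sum_{z\in\widehat A}K(z)^{-\frac{n-2}2}.$$
{\rm(ii)} For small $\tau$, the Leray--Schauder degree in $\mathcal H$ is $\deg(\Phi,\U_\tau(A),0)=\prod_{z\in A}d_z$.
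\end{pro}

\begin{proof}
(i) We may assume that $u^{p+1}dv_g$ converges. Apply Propositions \ref{decomp} and \ref{simple} with any pole on the equator which is not an atom of the limit. They show that all atoms lie in $\widehat{\K^\infty}$. So both propositions also apply in our fixed chart.

Since $u$ is even, the uniqueness in (F3) shows that $\sigma$ permutes the terms $\al_i\de_i$. As the $z_i$ are distinct, they form a set $\widehat A$, and $W=W(\zeta)$ for some $\zeta$. Corollary \ref{location} and $\rho_i\asymp\tau$ give $b\to0$ and $\la_i^\tau\to1$. The formula for $\la_i\pa_\la F_i$ and Lemma \ref{one} give $\ell\to\ell_z$. Finally $\kappa_i\to1$ gives the limit of $\al$. Thus $\zeta\to\zeta_A$, and $\|v\|^2=o(\tau)$.

(ii) Consider any sequence $u\in\overline{\U_\tau(A)}$ with $\tau\to0$. A subsequence is concentrating, with $\rho\asymp\tau$ and, as in \eqref{far}, $\e=o(\tau)$. If $\|v\|^2=o(\tau)$, then \eqref{Ea}, \eqref{Ed} and Lemma \ref{one} give, for each coordinate $\zeta^l$,
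\begin{equation}\label{model}
\langle\Phi(u),\pa W/\pa\zeta^l\rangle=e_l\,\big(G^l(\zeta)+o(1)\big).
\end{equation}
The factors $e_l=e_l(\tau,\zeta)$ are positive. Explicitly, $e_l/w(z)$ equals $S\al$ for the coordinate $\al$ and $\g_i\tau/\ell$ for $\ell$. For the components of $b$ it equals $\g_i\tau$ if $\n K(z)=0$, and $\g_i$ if $z\in\K_b^+$.

Let $Y(\zeta)$ be the vector in the span of the $\pa W/\pa\zeta^l$ determined by $\langle Y,\pa W/\pa\zeta^l\rangle=e_lG^l(\zeta)$. Put $\Psi(W(\zeta)+v):=v+Y(\zeta)$. The map $u\mapsto u-\Psi(u)=W(\zeta)-Y(\zeta)$ is compact.

Suppose that $(1-t)\Phi(u)+t\Psi(u)=0$ along a sequence as above, with $t\in[0,1]$. Testing with $v$ and using \eqref{Ev} gives $\|v\|^2=o(\tau)$. Then \eqref{model} gives $G(\zeta)\to0$, that is, $\zeta\to\zeta_A$. So for small $\tau$ this homotopy has no zero on $\pa\U_\tau(A)$, and $\Phi$ and $\Psi$ have the same degree.

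The only zero of $\Psi$ is $W(\zeta_A)$. There $D\Psi$ is the identity on $T_W^\perp\cap\mathcal H$. On $T_W\cap\mathcal H$, its matrix in the basis $\pa W/\pa\zeta^l$ is $\Gamma^{-1}\mathrm{diag}(e_l)\,DG(\zeta_A)$, where $\Gamma$ is the Gram matrix of that basis. The degree is therefore $\sgn\det DG(\zeta_A)=\prod_{z\in A}d_z$.
\end{proof}

\section{Proofs of the theorems}

We first compute a total degree, for fixed $\tau$. Let $\Sigma$ be the unit sphere of $\mathcal H$, and for $c>0$ set
$$P(u):=\int_{\Sn}Ku_+^{q+1},\qquad X_c:=\{u\in\Sigma:\ P(u)>c\}.$$
The \emph{level} of a solution $u$ of $(\mathcal P_\tau)$ is the number $P(u/\|u\|)=\|u\|^{1-q}$. Recall that $K_{\max}=1$.

\begin{lem}\label{total}
Assume that $X_c\ne\emptyset$ and that no solution of $(\mathcal P_\tau)$ has its level in $[K_{\min}c,c]$. Then the solutions of level greater than $c$ form a compact set, and $\Phi$ has degree $-1$ on its small neighborhoods.
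\end{lem}

\begin{proof}
\emph{Step 1: a deformation.} For $\|u\|\le1$ and $P(u)>0$, put $Tu:=N(u)/\|N(u)\|$. The functional $P$ is convex, with gradient $(q+1)N$. So for $t\in[0,1]$,
$$P(u+t(Tu-u))-P(u)\ge(q+1)\,t\,\|N(u)\|\,(1-\langle Tu,u\rangle)\ge0.$$
The last factor vanishes only if $Tu=u$, that is, if $u$ is a normalized solution. Normalizing the segment from $u$ to $Tu$ does not decrease $P$. Hence $T$ maps each $X_{c'}$ to itself and is homotopic there to the identity.

Suppose that no solution has its level in $[c',c'']\subset(0,\infty)$. Then $P(Tu)-P(u)$ is positive and weakly continuous on the weakly compact set $\{\|u\|\le1,\ c'\le P\le c''\}$, so it has a positive lower bound there. Thus an iterate of $T$ maps $X_{c'}$ into $X_{c''}$. Also, $T(X_{c'})$ lies in $T(\{\|u\|\le1,\ P\ge c'\})$, which is a compact subset of $X_{c'}$.

\emph{Step 2: $X:=X_{K_{\min}c}$ is contractible.} Use a superscript $1$ for the objects associated with $K\equiv1$. By (F1), the only fixed point of $T^1$ is the positive constant $u_0\in\Sigma$. So $u_0$ is the only maximizer of $P^1$ on the unit ball. Maximizing sequences in $\Sigma$ converge to $u_0$ weakly, and hence strongly. Therefore, for $c''$ slightly below $P^1(u_0)$, the set $X^1_{c''}$ lies in a small spherical cap contained in $X^1_c$. By Step 1, $X_c^1$ is contractible.

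Since $K_{\min}P^1\le P\le P^1$, we have $X_c\subset X_c^1\subset X$. By Step 1 the identity of $X$ is homotopic to a map into $X_c$, and hence to a constant.

\emph{Step 3: the degree.} Let $h_t:X\to X$ be a homotopy from the identity to a constant. On the open cone over $X$ define
$$N_t(u):=\|u\|^q\,N\big(h_t(u/\|u\|)\big).$$
This is a compact homotopy on bounded sets, and $N_0=N$. If $u=N_t(u)$, then $u/\|u\|\in T(X)$. Also $\|u\|^{1-q}$ is a value of $\|N\|$ on $X$, and these values lie between two positive constants, because $\|N\|\ge P$ on $\Sigma$. So all fixed points lie in one compact subset of the cone, and the degree of $\mathrm{id}-N_t$ around that subset does not depend on $t$.

Finally $N_1(u)=\|u\|^q\phi$ for a fixed $\phi\in N(X)$. This map has exactly one fixed point in the cone. Its derivative there has rank one, with eigenvalue $q>1$. So the degree is $-1$.
\end{proof}

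\begin{proof}[Proof of Theorem \ref{count}]
Put $\Lambda_m:=(mS)^{-2/(n-2)}$ and fix $1\le m\le k$. The pinching condition gives $K_{\min}^2\Lambda_m>\Lambda_{m+1}$. So we can choose $c$ with
$$\Lambda_{m+1}<K_{\min}c\le c<K_{\min}\Lambda_m .$$
The bubble $\de_{0,1}$ corresponds to a constant on $\Sn$, so $P^1(u_0)\to\Lambda_1$ as $\tau\to0$. Hence $u_0\in X_c$ for small $\tau$.

The solutions of level at least $K_{\min}c$ are uniformly bounded in $\mathcal H$. By Proposition \ref{degree}(i), for small $\tau$ each of them lies in some $\U_\tau(A)$. By the same proposition, the levels of the solutions in $\U_\tau(A)$ converge to
$$\Big(S\sum_{z\in\widehat A}K(z)^{-\frac{n-2}2}\Big)^{-\frac2{n-2}}\in\big[K_{\min}\Lambda_{w(A)},\,\Lambda_{w(A)}\big].$$
So for small $\tau$ no level lies in $[K_{\min}c,c]$, and the solutions of level greater than $c$ are exactly those in the sets $\U_\tau(A)$ with $w(A)\le m$. Lemma \ref{total} and Proposition \ref{degree}(ii) give
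$$\sum_{1\le w(A)\le m}\ \prod_{z\in A}d_z=-1\qquad\text{for }m=1,\dots,k.$$
Hence in $\prod_z(1+d_zt^{w(z)})$ the coefficient of $t$ is $-1$ and those of $t^2,\dots,t^k$ vanish. This is \eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(\mathcal P)$ has no solution. Then \eqref{product} holds with $k=4$. Take formal logarithms. The coefficient of $t^4$ is $-1/4$ in $\ln(1\pm t)$ and $-1/2$ in $\ln(1\pm t^2)$. Comparing the two sides gives $\sum_{z\in\K^\infty}w(z)=1$, which contradicts $\#\K^\infty\ge2$.
\end{proof}

\section{Appendix}

\subsection{Interaction of two bubbles}

The following estimates are standard \cite{B}.

\begin{lem}\label{bubbles}
Let $i\ne j$.
\begin{enumerate}
\item[(i)] $\e_{ij}$ is a function of $s_{ij}$, and \eqref{eps} holds.
\item[(ii)] $\int\de_i^{p+1-r}\de_j^r\lesssim\e_{ij}^r$ for $1\le r<n/(n-2)$.
\item[(iii)] If a sequence $\psi$ is uniformly bounded and $\psi(a_i+y/\la_i)\to0$ for a.e.\ $y$, then $\int|\psi|\de_i^p\de_j=o(\e_{ij})$.
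\end{enumerate}
\end{lem}

\begin{proof}
The M\"obius group acts on the bubbles as it does on the points $(a,1/\la)$ of the hyperbolic half space, and $s_{ij}/2$ is the hyperbolic cosine of their distance. The integrals in (i) and (ii) are invariant. So we may take $\de_i=\de_{0,1}$ and $\de_j=\de_{0,\la}$, with $\la\ge1$ and $s_{ij}=\la+1/\la$.

As $\la\to\infty$, $\la^{(n-2)/2}\de_{0,\la}$ increases to $c_0|x|^{2-n}$, while $\la\pa_\la\ln\de_{0,\la}$ is bounded and tends a.e.\ to $-(n-2)/2$. For $1\le r<n/(n-2)$ the function $\de_{0,1}^{p+1-r}|x|^{(2-n)r}$ is integrable. Since $\e_{ij}=\int\de_i^p\de_j$, dominated convergence gives (i) and (ii).

For (iii), fix such an $r>1$, with conjugate exponent $r'$. Then
$$\int|\psi|\de_i^p\de_j\le\Big(\int|\psi|^{r'}\de_i^{p+1}\Big)^{1/r'}\Big(\int\de_i^{p+1-r}\de_j^r\Big)^{1/r}=o(\e_{ij}).\qedhere$$
\end{proof}

\subsection{Expansion of the gradient}

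\begin{proof}[Proof of Proposition \ref{expansion}]
Write $\|\cdot\|_*$ for the norm of $L^{(p+1)/p}$.

\emph{The coefficients $k_i$.} The function $\varpi/\de_i$ lies between $c\la_i^{-(n-2)/2}$ and $C\la_i^{(n-2)/2}$. Since $\tau\ln\la_i$ is bounded, $(\varpi/\de_i)^\tau\asymp1$, and so $\al_i\asymp1$ and $k_i\asymp1$. We have
$$\ln k_i=\text{const}+f+\tau\ln\varpi-\tau\ln\de_i .$$
Both $|\n f|$ and $\ln\varpi$ are Lipschitz. Hence, with $y=\la_i(x-a_i)$,
\begin{equation}\label{k}
|k_i-\kappa_i|\asymp|\ln(k_i/\kappa_i)|\lesssim(\tau+\rho)(1+|y|^2),\qquad\|(k_i-\kappa_i)\de_i^p\|_*\lesssim\tau+\rho .
\end{equation}

\emph{Pointwise inequalities.} Put $u_i:=\al_i\de_i$. At each point let $M_1\ge M_2$ be the two largest of the $u_i$, with $M_2=0$ if $m=1$. Distinguishing whether or not $u_i=M_1$, Taylor's formula gives
\begin{align}
\Big|W^q-\sum_ju_j^q\Big|+|W^{q-1}-u_i^{q-1}|\,u_i&\lesssim M_1^{q-1}M_2,\label{p1}\\
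\Big|W^q-\sum_ju_j^q-qu_i^{q-1}(W-u_i)\Big|\,u_i&\lesssim M_1^{q-1}M_2^2+M_1M_2^q,\label{p2}\\
\Big|W^{q-1}-\sum_ju_j^{q-1}\Big|&\lesssim M_1^{q-2}M_2+M_2^{q-1}.\label{p3}
\end{align}
After multiplication by $K_\tau$, the same bounds hold with $p$ in place of $q$ on the right, because $(\varpi/u_j)^\tau\asymp1$. Lemma \ref{bubbles}(ii) gives
\begin{equation}\label{M}
\int M_1^{p+1-r}M_2^r=o(\e)\ \text{ for every }r>1,\qquad\text{and so}\quad\|M_1^{p-1}M_2\|_*^2=o(\e).
\end{equation}
Indeed, the integrand decreases with $r$, and $2p/(p+1)>1$.

Finally let $E:=u_+^q-W^q-qW^{q-1}v$. Then $|E|\lesssim W^{q-2}v^2$ where $|v|\le W$, and $|E|\lesssim|v|^q$ elsewhere. The H\"older and Sobolev inequalities on $\Sn$ give
\begin{equation}\label{E}
\int K_\tau|E|\,W=O(\|v\|^2),\qquad\int K_\tau|Ev|=o(\|v\|^2).
\end{equation}

\emph{Proof of \eqref{Ev}.} By \eqref{E},
$$\langle\Phi(u),v\rangle=\|v\|^2-q\int K_\tau W^{q-1}v^2-\int K_\tau W^qv+o(\|v\|^2).$$
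By \eqref{p3}, \eqref{M}, \eqref{k} and dominated convergence, $K_\tau W^{q-1}-\sum\kappa_i\de_i^{p-1}\to0$ in $L^{n/2}$. By (F4), the first two terms together are therefore at least $\frac12c_*\|v\|^2$. Since $\int\de_i^pv=0$, \eqref{p1} and \eqref{k} give
$$\Big|\int K_\tau W^qv\Big|\lesssim\big(\tau+\rho+\|M_1^{p-1}M_2\|_*\big)\|v\|.$$
Young's inequality and \eqref{M} yield \eqref{Ev}.

\emph{Proof of \eqref{Ea}.} We have $\langle u,\de_i\rangle=S\al_i+o(1)$ and
$$\int K_\tau u_+^q\de_i=\al_i\int k_i\de_i^{p+1}+o(1)=S\al_i\kappa_i+o(1).$$

\emph{Proof of \eqref{Ed}.} Let $Z:=\pa_i\de_i$. Then $|Z|\lesssim\de_i$ and $-\Delta Z=p\de_i^{p-1}Z$. Hence
$$\int\de_i^pZ=\int\de_i^{p-1}Zv=0,\qquad\int\de_j^pZ=p\int\de_i^{p-1}\de_jZ=\pa_i\e_{ij}\quad(j\neq i),$$
and $\langle u,Z\rangle=\sum_{j\ne i}\al_j\pa_i\e_{ij}$. By \eqref{p1}, \eqref{k} and \eqref{M},
\begin{align*}
\int K_\tau W^{q-1}vZ&=\int(k_i-\kappa_i)\de_i^{p-1}Zv+O\big(\|M_1^{p-1}M_2\|_*\|v\|\big)\\
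&=O\big((\tau+\rho)^2+\|v\|^2\big)+o(\e).
\end{align*}
By \eqref{E}, it remains to expand $\int K_\tau W^qZ$. Using \eqref{p2} and \eqref{M}, and then Lemma \ref{bubbles}(iii), we get
\begin{align*}
\int K_\tau W^qZ&=\al_i\int k_i\de_i^pZ+\sum_{j\ne i}\al_j\int\big(qk_i\de_i^{p-1}\de_j+k_j\de_j^p\big)Z+o(\e)\\
&=\al_i\int k_i\de_i^pZ+\sum_{j\ne i}\al_j(\kappa_i+\kappa_j)\,\pa_i\e_{ij}+o(\e).
\end{align*}
Now $k_i=\kappa_i+\kappa_i\ln(k_i/\kappa_i)+O(\ln^2(k_i/\kappa_i))$, and $\mu$ has a finite fourth moment since $n\ge5$. So by \eqref{k},
$$\int k_i\de_i^pZ=\kappa_i\int(f-\tau\ln\de_i+\tau\ln\varpi)\,\de_i^pZ+O((\tau+\rho)^2).$$
The term with $\ln\varpi$ is $O(\tau/\la_i)$, as we may subtract $\ln\varpi(a_i)$. Differentiating the identities $\int f\de_i^{p+1}=SF_i$ and $\int\de_i^{p+1}\ln\de_i=\frac{n-2}2S\ln\la_i+\text{const}$ gives
$$\int(f-\tau\ln\de_i)\,\de_i^pZ=\frac S{p+1}\,\pa_i\Big(F_i-\frac{n-2}2\tau\ln\la_i\Big).$$
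Insert these formulas in $-\langle\Phi(u),Z\rangle=\int K_\tau u_+^qZ-\langle u,Z\rangle$ and multiply by $\al_i$ to obtain \eqref{Ed}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB} M. Ahmedou, M. Ben Ayed, \emph{The Nirenberg problem on high dimensional half spheres: The effect of pinching conditions}, arXiv:2012.12973.

\bibitem{AB2} M. Ahmedou, M. Ben Ayed, \emph{Non simple blow ups for the Nirenberg problem on half spheres}, arXiv:2012.11728.

\bibitem{AB3} M. Ahmedou, M. Ben Ayed, \emph{The Nirenberg problem on half spheres: A bubbling off analysis}, arXiv:2108.08608.

\bibitem{ABE} M. Ahmedou, M. Ben Ayed, K. El Mehdi, \emph{On the Nirenberg problem on spheres: Arbitrarily many solutions in a perturbative setting}, arXiv:2407.18622.

\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Research Notes in Mathematics 182, Longman, 1989.

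\bibitem{BC88} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BC91} A. Bahri, J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. \textbf{95} (1991), 106--172.

\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991), 489--539.

\bibitem{Boyd} D. W. Boyd, \emph{The power method for $\ell^p$ norms}, Linear Algebra Appl. \textbf{9} (1974), 95--101.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

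\bibitem{G} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998), 213--233.

\bibitem{KW} J. Kazdan, F. Warner, \emph{Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures}, Ann. of Math. \textbf{101} (1975), 317--331.

\bibitem{Li} Y. Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems}, Part I, J. Differential Equations \textbf{120} (1995), 319--410; Part II, Comm. Pure Appl. Math. \textbf{49} (1996), 541--597.

\bibitem{MM} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: pinching and Morse theory}, arXiv:1909.03190.

\bibitem{SZ} R. Schoen, D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 1--25.

\end{thebibliography}
\end{document}
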